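# Nonperturbative theory of angulons and their rotational line shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecule rotating in a superfluid drags a phonon cloud with it and forms an angulon. Variational calculations indicate that the cloud lowers the rotational constant and leaves little phonon wing in the absorption spectrum. We establish stronger statements for the full Hamiltonian, without an ansatz. In a gapped bath the exact rotational constants obey $2B_1^*/(L+1)\le B_L^*\le B_1^*<B$ at every coupling. In the gapless Bogoliubov bath the exact spectrum differs from a single Lorentzian of explicit width by $O[\tilde u/(\tilde n+\tilde u^2)]$ in total variation. This holds uniformly in the interaction amplitude $\tilde u$ and in the density $\tilde n$ above any fixed positive value. At strong coupling the width falls as $\tilde u^{-8}$. The phonon wing then has weight of exact order $1/\tilde u$, which makes the error bound optimal, and it carries almost all of the oscillator strength.

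## I. Introduction

The angulon model describes a quantum rotor exchanging angular momentum with a bosonic bath [1]. Its main application is to molecules in helium droplets, where rotational constants are reduced [2] and Lorentzian lines have been observed and attributed to phonon emission [3].

Zeng, Yakaboylu, Lemeshko, Shi and Schmidt [4] treated the model with two variational states. Their coherent state gives a reduced rotational constant, but its absorption spectrum is a delta function at the bare frequency $2B$. Their single-excitation state gives a broadened line with suppressed wings, but can predict $B^*>B$. Zhang, Zeng and Shi [5] later obtained both reduction and broadening numerically, using a superposition of coherent states for a deformable condensate. Other approaches include an all-coupling variational scheme [6], diagrammatic Monte Carlo [7], and second-order linewidths for driven rotors [8]. None of these bounds the error of the line shape.

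Rigorous lifetimes are known for atoms weakly coupled to massless bosons [9]. For translating polarons, the strong-coupling mass [10] and the concavity of the energy in the squared momentum [11] have been proved. These results do not determine the line of a strongly coupled rotor.

This paper has two aims. The first is to constrain the whole rotational band at arbitrary coupling. The second is to determine the absorption spectrum, including its width, with a controlled error from weak to strong coupling. For this we treat phonons faster than the *dressed* rotation nonperturbatively. The remaining phonons turn out to be weakly coupled even when the bare interaction is large.

Section II introduces the model and proves the band inequalities. Section III derives the line shape and the wing intensity. Section IV discusses the limits of the results. Two technical steps are in the appendices.

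## II. Angulon rotational band

### A. Angulon model

We use the zero-temperature Hamiltonian of Refs. [1,4], with $\hbar=1$:

$$
H=B\mathbf J^2+\sum_{k\lambda\mu}\omega_kb^\dagger_{k\lambda\mu}b_{k\lambda\mu}+\sum_{k\lambda\mu}U_\lambda(k)\,[Y^*_{\lambda\mu}b^\dagger_{k\lambda\mu}+\text{h.c.}].\tag{1}
$$

Here $\omega_k^2=c_s^2k^2+k^4/4m^2$, $c_s^2=g_{\rm bb}n/m$, and $n$ is the density. As in Ref. [4], only $\lambda=0,1$ are coupled, through Gaussian potentials.

A rotor-independent displacement removes the $\lambda=0$ coupling, and we drop all uncoupled channels. In terms of the unit vector $\mathbf d$ along the molecular axis,

$$
H=B\mathbf J^2+\sum_{a=x,y,z}\int d\omega\,\big[\omega\, b_a^\dagger b_a+\sqrt{\rho(\omega)}\,d_a(b_a+b_a^\dagger)\big].\tag{2}
$$

For a $\lambda=1$ potential of amplitude $u$ and range $r_1$, the spectral density is

$$
\rho(\omega_k)=\frac{3U_1^2}{4\pi}\frac{dk}{d\omega}=\frac{2mu^2n}{\pi}\,\frac{k^3\tilde f(k)^2}{k^2+2mg_{\rm bb}n},\tag{3}
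$$

where

$$
\tilde f(k)=(2\pi)^{-3/2}\!\int_0^\infty\! r^2e^{-r^2/2r_1^2}j_1(kr)\,dr\ \propto\ k\,{}_1F_1\!\left(2;\tfrac52;-\tfrac12k^2r_1^2\right).
$$

By Kummer's transformation, $\tilde f>0$ for $k>0$. It behaves as $k$ at small $k$ and as $k^{-3}$ at large $k$.

We also consider Eq. (2) with general $\rho\ge0$. A ground state $\Psi_0$ exists whenever $\int\rho\,(1+\omega^{-2})<\infty$ [12]. By the Perron–Frobenius theorem it is unique and $O(3)$ invariant. The normalized absorption spectrum, including initial-state interactions, is the probability measure

$$
R(\omega)=3\langle\Psi_0|d_z\,\delta(\omega-H+E_0)\,d_z|\Psi_0\rangle .\tag{4}
$$

The identity $(H-E_0-2B)\mathbf d\Psi_0=-2B\nabla_{\mathbf d}\Psi_0$, together with $\mathbf d\cdot\nabla_{\mathbf d}=0$, gives the sum rules

$$
\int\omega R=2B,\qquad \int(\omega-2B)^2R=4B^2\langle\mathbf J^2\rangle .\tag{5}
$$

The variance is positive when $\rho\ne0$. Otherwise $\Psi_0$ would be independent of $\mathbf d$, and the eigenvalue equation would make it a null vector of a field operator, which is impossible.

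### B. Level inequalities

For the rest of Sec. II, $\rho$ is nonzero and integrable, and all phonons have frequency at least $\Delta>0$. Let $\varepsilon_L$ be the bottom of the spectrum of $H-E_0$ at total angular momentum $L\ge1$. Put $B_L^*=\varepsilon_L/[L(L+1)]$ and

$$
I(E)=I_0+2\int\frac{\rho\,d\omega}{\omega^2(\omega-E)},\qquad I_0=\frac1{2B},\qquad I\equiv I(0).\tag{6}
$$

The quantity $I$ is the classical cranking, or Landau–Pekar, moment of inertia [13].

**Theorem 1.** *At every coupling strength the following hold.*

*(a) For all $L\ge1$,*
$$
L\,\varepsilon_1\le\varepsilon_L\le\tfrac12L(L+1)\,\varepsilon_1,\qquad 0<\varepsilon_1<2B .
$$

*(b) Odd-parity excitations have energy at least $\varepsilon_1$, and even-parity excitations at least $2\varepsilon_1$.*

*(c) If $\varepsilon_L<\Delta$, then $B_L^*\ge1/[2I(\varepsilon_L)]$.*

The band thus lies between those of a harmonic vibrator and a rigid rotor. Both bounds on $\varepsilon_L/\varepsilon_1$ are approached at weak coupling: the lower one if the phonon threshold is below $2B$, and the upper one if it exceeds $BL(L+1)$.

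***Reduction to finitely many modes.*** Cut off $\rho$ at frequency $j$, and replace $\omega$ by a step function, still at least $\Delta$, with relative error at most $1/j$. The change in $H$ is relatively bounded with bound tending to zero, so the resolvents converge in norm. Spectral bottoms, isolated eigenvalues and their projections therefore converge in each symmetry sector.

Each approximant has finitely many coupled modes. Its eigenvectors can be chosen to involve finitely many uncoupled ones. It therefore suffices to study

$$
H=B\mathbf J^2+\tfrac12\sum_k\left(-\nabla_k^2+\omega_k^2|\mathbf q_k-c_k\mathbf d|^2\right),\qquad c_k\ge0,\tag{7}
$$

where $c_k^2$ replaces $2\rho\,d\omega/\omega^3$. The strict inequality $\varepsilon_1<2B$ needs no approximation, since it follows from Eq. (5).

Write states as $f\Psi_0$, and let $\langle\cdot\rangle$ denote averages in the imaginary-time ground-state process. The excitation energy is the quadratic form

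$$
\mathcal E(f)=\Big\langle B|\nabla_{\mathbf d}f|^2+\tfrac12\sum_k|\nabla_kf|^2\Big\rangle,
$$

summed over components if $f$ is a vector. Given the rotor path, the oscillators are Gaussian:

$$
\mathbf q_k(t)=c_k\bar{\mathbf d}_k(t)+\boldsymbol\xi_k(t),\qquad
\bar{\mathbf d}_k(t)=\frac{\omega_k}2\int e^{-\omega_k|t-s|}\mathbf d(s)\,ds .\tag{8}
$$

The components of the $\boldsymbol\xi_k$ are independent of each other and of the path, with covariance $e^{-\omega_k|t|}/2\omega_k$. Note that $|\bar{\mathbf d}_k|\le1$.

***Vibrator bound.*** The path integral of Eq. (7) is a classical Heisenberg ferromagnet. Appendix A uses this to prove (b) and $\varepsilon_L\ge L\varepsilon_1$. In particular, the lowest $L=1$ level has odd parity, that is, it is a polar vector.

***Rotor bound.*** Let $\mathbf F$ be a real polar-vector function with $\langle|\mathbf F|^2\rangle=1$, and set $\ell=L(L+1)/2$. Normalize the spherical harmonics by $\sum_M|Y_{LM}|^2=1$. Their squared derivatives along a unit tangent vector then sum to $\ell$.

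The functions $|\mathbf F|\,Y_{LM}(\mathbf F/|\mathbf F|)$ have angular momentum $L$. They have the same radial gradient energy as $\mathbf F$ and $\ell$ times its angular gradient energy. Hence

$$
\varepsilon_L\le\ell\,\mathcal E(\mathbf F)-(\ell-1)\,\mathcal E(|\mathbf F|).\tag{9}
$$

Taking $\mathbf F$ to be the lowest eigenfunction gives $\varepsilon_L\le\ell\varepsilon_1$.

***Inertia bound.*** Let $f$ be real with angular momentum $L$, and let $\hat f$ be its average over the $\boldsymbol\xi_k$. Then $\hat f$ has angular momentum $L$ as a function of $\mathbf d$ and the vectors $c_k\bar{\mathbf d}_k$. For $0\le E<\Delta$, put $\theta_k=1-E/\omega_k$. The Cauchy–Schwarz inequality gives

$$
|\mathbf L\hat f|^2\le\Big(|\nabla_{\mathbf d}\hat f|+\sum_kc_k|\nabla_k\hat f|\Big)^2
\le I(E)\Big(2B|\nabla_{\mathbf d}\hat f|^2+\sum_k\theta_k|\nabla_k\hat f|^2\Big).
$$

Average this and apply Jensen's inequality. Then use the Gaussian Poincaré inequality $\langle(f-\hat f)^2\rangle\le\sum_k\langle|\nabla_kf|^2\rangle/2\omega_k$. The result is

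$$
\ell\,\langle\hat f^2\rangle\le I(E)\big[\mathcal E(f)-E\langle(f-\hat f)^2\rangle\big].\tag{10}
$$

For an eigenfunction with $E=\varepsilon_L<\Delta$, the bracket equals $\varepsilon_L\langle\hat f^2\rangle$, and the Poincaré inequality excludes $\hat f=0$. This proves (c), which also implies $\varepsilon_1>0$. ∎

### C. Isolation of the first level

A single spectral line requires more than the value of $\varepsilon_1$, because other $L=1$ levels could share the intensity. We exclude this using a measure $\eta$ of the rotor's zero-point motion relative to its cloud:

$$
\eta=\int_{-\infty}^\infty\frac{d\nu}{2\pi\nu^2}\Big[\frac1{K(\nu)}-\frac1I\Big],\qquad
K(\nu)=I_0+2\int\frac{\rho\,d\omega}{\omega(\omega^2+\nu^2)} .\tag{11}
$$

**Proposition.** *There are absolute constants $\eta_0,c>0$ such that, if $\Delta I>6$ and $\eta<\eta_0$:*

1. *$I\varepsilon_1=1+O(\eta)$, and this level is a single triplet;*
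2. *the rest of the polar-vector spectrum lies above $(1+c)\varepsilon_1$;*
3. *the triplet has weight $Z=1-O(\eta)$ in $R$.*

Again it suffices to treat Eq. (7). All implied constants in this subsection are absolute.

***Fluctuations.*** Define $\mathbf X=(I_0\mathbf d+\sum_kc_k\mathbf q_k)/I$ and $\mathbf Y=\mathbf X-\mathbf d$. By the chain rule,

$$
\mathcal E(h(\mathbf X))\le\frac{\langle|\nabla h|^2\rangle}{2I}.\tag{12}
$$

Let $\chi(\nu)$ be the Fourier transform of $\langle d_z(0)d_z(t)\rangle$. By Eq. (8), the corresponding transform for $X_z$ is $[K^2\chi+(I-K)/\nu^2]/I^2$. Its spectral representation bounds it by $2\mathcal E(X_z)/\nu^2\le1/(I\nu^2)$. Thus $\chi\le1/(\nu^2K)$, an infrared bound of the type introduced in Ref. [14]. Consequently,

$$
\begin{aligned}
\langle|\mathbf Y|^2\rangle&=3\int\frac{d\nu}{2\pi}\Big[\Big(1-\frac KI\Big)^2\chi+\frac{I-K}{I^2\nu^2}\Big]\le3\eta,\\
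-\langle\mathbf d\cdot\mathbf Y\rangle&=\frac1I\sum_kc_k^2\langle1-\mathbf d\cdot\bar{\mathbf d}_k\rangle=3\int\frac{d\nu}{2\pi}\Big(1-\frac KI\Big)\chi\le3\eta .
\end{aligned}\tag{13}
$$

***Position of the level.*** Since $K\le I$, we have $\eta\ge\sum_kc_k^2/(2\omega_kI^2)$. Hence $I(E)\le(1+12\eta)I$ for $E\le3/I$, and Theorem 1(c) gives

$$
I\varepsilon_1\ge1-12\eta,\qquad I\varepsilon_2\ge3(1-12\eta).\tag{14}
$$

For an upper bound take $\mathbf h=\mathbf X/\max(p,\tfrac12)$, where $p=|\mathbf X|$. Its squared derivative is $2/p^2$ for $p>\frac12$ and $12$ otherwise. In both cases this is at most $2-4(p-1)+32(p-1)^2$.

We have $p-1\ge\mathbf d\cdot\mathbf Y$, $|p-1|\le|\mathbf Y|$ and $|\mathbf h-\mathbf d|\le2|\mathbf Y|$. Equations (12) and (13) therefore give

$$
I\mathcal E(\mathbf h)\le1+54\eta,\qquad\langle|\mathbf h|^2\rangle\ge1-12\eta,\qquad\langle|\mathbf h-\mathbf d|^2\rangle\le12\eta .\tag{15}
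$$

This proves $I\varepsilon_1=1+O(\eta)$.

***Uniqueness.*** Let $\eta\le a\le1$, and let $\mathbf F$ be any normalized real polar-vector function with $I\mathcal E(\mathbf F)\le1+a$. We show that $\mathbf F$ has nearly unit length and is nearly parallel to $\pm\mathbf d$.

Equations (9) and (14) with $L=2$ give $I\mathcal E(|\mathbf F|)=O(a)$. Since $|\mathbf F|$ is even, Theorem 1(b) bounds its variance by $O(a)$. Hence $\langle(|\mathbf F|-1)^2\rangle=O(a)$.

Next put $D=\langle|\mathbf F-\hat{\mathbf F}|^2\rangle$. Equation (10) at $E=2/I$ gives $1-D\le(1+12\eta)(1+a-2D)$, so $D\le a+24\eta$.

Finally, covariance of $\hat{\mathbf F}$ under rotations about the axis $\mathbf d$ gives

$$
\mathbf d\times\hat{\mathbf F}=\sum_kc_k(\mathbf d\times\bar{\mathbf d}_k)\cdot\nabla_k\hat{\mathbf F}.
$$

Because $|\mathbf d\times\bar{\mathbf d}_k|^2\le2(1-\mathbf d\cdot\bar{\mathbf d}_k)$, Eq. (13) yields $\langle|\mathbf d\times\hat{\mathbf F}|\rangle\le[12\eta I\mathcal E(\mathbf F)]^{1/2}$. Together the three estimates show that

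$$
\big\langle\,\big||\mathbf d\cdot\mathbf F|-1\big|\,\big\rangle=O(\sqrt a).\tag{16}
$$

Suppose two orthogonal triplets $\mathbf F,\mathbf F'$ had energies at most $(1+a)/I$. Then Eq. (16) would hold for $\mathbf F\cos\alpha+\mathbf F'\sin\alpha$ at every $\alpha$. At each configuration, the projection of this vector on $\mathbf d$ has the form $r\cos(\alpha-\alpha_0)$. But

$$
\inf_{r\ge0}\int_0^{2\pi}\big|\,r|\cos\alpha|-1\big|\,d\alpha>0 .
$$

Averaging over $\alpha$ gives a contradiction when $a$ is a small absolute constant $a_0$. This proves statements 1 and 2.

***Intensity.*** Let $\mathbf h_\perp$ be the part of $\mathbf h$ orthogonal to the lowest triplet. Then

$$
I\mathcal E(\mathbf h)\ge(1-12\eta)\langle|\mathbf h|^2\rangle+a_0\langle|\mathbf h_\perp|^2\rangle .
$$

Equation (15) gives $\langle|\mathbf h_\perp|^2\rangle=O(\eta)$, and then $1-Z=O(\eta)$. ∎

## III. Rotational spectroscopy

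We return to the gapless bath (3). A soft phonon can now carry angular momentum at arbitrarily small cost, so the rotational constant must be read from the absorption line. Define

$$
\kappa=4B\int\frac{\rho\,d\omega}{\omega^3},\qquad B^*=\frac1{2I}=\frac B{1+\kappa},\qquad\Gamma=\frac{2\pi}3\rho(2B^*).\tag{17}
$$

With $\tilde u=u/B$ and $\tilde n=n(mB)^{-3/2}$, the error parameter is

$$
\delta=\frac{\tilde u}{\tilde n+\tilde u^2}.
$$

**Theorem 2.** *Fix $B,m,g_{\rm bb},r_1$ and any $n_0>0$. There is a constant $C$ such that, for all $n\ge n_0$ and all $u>0$,*

$$
\left\|R-\frac{\Gamma/2\pi}{(\omega-\omega_*)^2+\Gamma^2/4}\right\|\le C\delta\tag{18}
$$

*for some $\omega_*$ with $|\omega_*/2B^*-1|\le C\delta$. Here $\|\cdot\|$ is the total variation norm, which for densities is the $L^1$ norm.*

The error vanishes as $u\to0$ and as $u\to\infty$, uniformly in $n\ge n_0$. It also vanishes as $n\to\infty$, uniformly in $u$. In the proof we may assume that $\delta$ is small, since the norm never exceeds 2.

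### A. Fast and slow phonons

In this subsection $B=m=1$, and $\asymp$ denotes two-sided bounds uniform in $u$ and $n\ge n_0$. We have $\rho\,d\omega=u^2nk^4\tilde f^2dk/(\pi\omega_k)$. Using $\omega_k\ge c_sk$ for upper bounds and the range $k\le1$ for lower bounds,

$$
\int\rho\,\omega^{-j}d\omega\asymp u^2n^{(1-j)/2},\qquad 0\le j\le4 .\tag{19}
$$

Thus $\kappa\asymp u^2/n$, and the bath time $\tau=\int\rho\omega^{-4}/\int\rho\omega^{-3}$ satisfies $\tau\asymp n^{-1/2}$.

For $\omega\le16$ the momentum $k$ is bounded. Both $\rho/(u^2k^5)$ and $\omega/(c_sk)$ are then smooth positive functions of $(k,c_s^{-2})$ on a compact set, and $d\ln\omega/d\ln k\ge1$. In this range,

$$
\rho\asymp u^2n^{-5/2}\omega^5,\qquad|\omega^j\partial_\omega^j\rho|=O(\rho)\quad(j\le3).\tag{20}
$$

We also need a bound on $\eta$ that holds for any bath:

$$
\eta\le\tau\min\{\kappa,\ 10/\sqrt{1+\kappa}\}.\tag{21}
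$$

The first bound follows from $K\ge I_0$ and $\int(I-K)\,d\nu/(2\pi\nu^2)=(I-I_0)\tau/2$.

For the second, Markov's inequality shows that modes above $\omega_c=1/(2\tau)$ supply at least half of $I-I_0$. For $|\nu|\le\omega_c$ this gives $K\ge I/4$, and for $|\nu|\ge\omega_c$ it gives $\nu^2K\ge I_0\nu^2/2+I\omega_c^2/4$. The two ranges contribute at most $2\tau/I$ and $2\sqrt2\,\tau/\sqrt{I_0I}$ to Eq. (11), which proves Eq. (21).

Now split the bath at $\Lambda=8/I$. Infrared splittings are standard in resonance theory [9]; here the cut follows the dressed frequency. We call the rotor together with the phonons above $\Lambda$ the *core*.

By Eq. (20), removing the slow phonons changes $I$ by a relative amount of order

$$
u^2n^{-5/2}I^{-4}\asymp\frac{u^2n^{3/2}}{(n+u^2)^4}=O(\delta^2).\tag{22}
$$

Their removal can only lower $\tau$ and $\kappa$, so Eq. (21) gives $\eta=O(\delta)$ for the core. The Proposition therefore applies to it, with

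$$
\varepsilon_1=2B^*[1+O(\delta)],\qquad Z=1-O(\delta).\tag{23}
$$

The slow phonons have dimensionless coupling $g^2=\rho(\varepsilon_1)/\varepsilon_1$. This is of the order (22), so $g=O(\delta)$.

### B. Line shape

Use units with $\varepsilon_1=1$, and let $v=\sqrt\rho\;\mathbb 1_{\omega\le\Lambda}$. Up to a constant,

$$
H=H_0+W,\qquad H_0=A+H_{\rm slow},\qquad W=\sum_ad_a[b_a(v)+b_a^\dagger(v)] .
$$

Here $H_{\rm slow}$ is the energy of the slow phonons, and $A\ge0$ is the core Hamiltonian, with $A\varphi_0=0$. We identify core states with their products with the slow vacuum, and write $H'=H-E_0$. Equation (20) gives $\|v\|,\|v/\omega\|=O(g)$. Error terms for vectors are meant in norm.

Let $\varphi$ be the $z$ component of the core triplet. Then $\langle\varphi_0|d_a|\varphi\rangle=\gamma\delta_{az}$, with $\gamma^2=Z/3$. For any normalized core state $\psi$, Duhamel's formula and $E_0=O(g^2)$ (Appendix B) give

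$$
(e^{iH't}-e^{iAt})\psi=O(g|t|).\tag{24}
$$

We will show that $\varphi$ is close to an exact one-phonon scattering state with a Lorentzian amplitude.

***Outgoing phonons.*** For $f\in C_c^\infty(0,\Lambda)$,

$$
H'b_z^\dagger(f)\Psi_0=b_z^\dagger(\omega f)\Psi_0+\Big(\int vf\Big)d_z\Psi_0 .
$$

As in the usual construction of asymptotic fields [15], integration in time gives

$$
\begin{aligned}
\mathcal Wf&\equiv\lim_{t\to\infty}e^{iH't}b_z^\dagger(e^{-i\omega t}f)\Psi_0\\
&=b_z^\dagger(f)\Psi_0+i\int_0^\infty\!dt\,\Big(\int vfe^{-i\omega t}d\omega\Big)e^{iH't}d_z\Psi_0 .
\end{aligned}\tag{25}
$$

The map $\mathcal W$ intertwines $\omega$ with $H'$. It is isometric, because $b_z(e^{-i\omega t}f)\Psi_0\to0$ by the Riemann–Lebesgue lemma. Hence $\mathcal Wf$ has the exact spectral measure $|f|^2d\omega$.

Fix a smooth $0\le\sigma\le1$, supported in $[\frac12,\frac32]$ and equal to 1 on $[\frac34,\frac54]$. By Eq. (20), the function $\beta(t)=\int\sigma\rho\, e^{-i\omega t}d\omega$ is $O(g^2(1+t)^{-3})$.

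Appendix B shows that $\Psi_0=\varphi_0+\Psi_1+\Theta$, where $\Psi_1=-H_0^{-1}W\varphi_0$ and $\|(N+1)^{1/2}\Theta\|=O(g^2)$. Here $N$ counts slow phonons. Inserting this and Eq. (24) into Eq. (25) gives

$$
\gamma\mathcal W(\sigma v)=S_1+S_2+O(g^3),\tag{26}
$$

where

$$
S_1=\gamma b_z^\dagger(\sigma v)\varphi_0,\qquad
S_2=\gamma b_z^\dagger(\sigma v)\Psi_1+i\gamma\int_0^\infty\beta(t)e^{iAt}d_z\varphi_0\,dt .
$$

***Dressed excited state.*** Define

$$
\begin{aligned}
\Phi_1&=(H_0-1)^{-1}(S_1-W\varphi),\\
s&=\langle\varphi|W\Phi_1-S_2\rangle,\\
\Phi_2&=(H_0-1)^{-1}(S_2-W\Phi_1+s\varphi).
\end{aligned}
$$

We must check that both inverses are bounded on these vectors.

The part of $S_1-W\varphi$ with the core in $\varphi_0$ contains the factor $1-\sigma$, so it is supported where $|H_0-1|\ge\frac14$. In the remaining part the core is excited and even, so $A\ge2$ by Theorem 1(b). Thus $\Phi_1=O(g)$ and $s=O(g^2)$. The same decomposition shows that $\langle\varphi|W\Phi_1\rangle$ is real.

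The vector $S_2-W\Phi_1+s\varphi$ has an odd core and either zero or two slow phonons.

- Its zero-phonon part is $O(g^2)$. It is the $z$ component of a polar vector and is orthogonal to $\varphi$. On it, $A-1\ge c$ by the Proposition.
- Its two-phonon kernel is $O(v(\omega_1)v(\omega_2))$. There $H_0-1\ge\omega_1+\omega_2\ge2\sqrt{\omega_1\omega_2}$, by Theorem 1(b).

Hence $\Phi_2=O(g^2)$ and $W\Phi_2=O(g^3)$. With $\zeta=1+s-E_0$, direct substitution and Eq. (26) give

$$
(H'-\zeta)(\varphi+\Phi_1+\Phi_2)=\gamma\mathcal W(\sigma v)+O(g^3).\tag{27}
$$

The imaginary part of $\zeta$ comes only from the last term of $S_2$:

$$
\operatorname{Im}\zeta=-\gamma^2\operatorname{Re}\int_0^\infty\beta(t)e^{it}dt=-\pi\gamma^2g^2 .
$$

Since $H'$ is self-adjoint, $\|(H'-\zeta)^{-1}\|=O(g^{-2})$. Equation (27) therefore implies

$$
\varphi=\mathcal W\Big(\frac{\gamma\sigma v}{\omega-\zeta}\Big)+O(g).\tag{28}
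$$

***Spectrum.*** Changing a unit vector by $O(g)$ changes its spectral measure by $O(g)$ in total variation. The measure of $\varphi$ is thus $\gamma^2\sigma^2\rho\,d\omega/|\omega-\zeta|^2+O(g)$.

We have $|\sigma^2\rho/g^2-1|=O(\min\{1,|\omega-1|\})$. Replacing $\sigma^2\rho$ by $g^2$ therefore costs $O(g^2|\ln g|)$. This leaves a normalized Lorentzian $\mathcal L$, centered at $\omega_*=\operatorname{Re}\zeta=1+O(g^2)$, with full width $2\pi Zg^2/3$.

The state prepared by the laser is $\sqrt3\,d_z\Psi_0=\sqrt Z\varphi+\psi_\perp+O(g)$. Here $\psi_\perp$ is a core state of squared norm $1-Z$, on which $A\ge1+c$.

By Fourier transformation of Eq. (24), $[p(H')-p(A)]\psi=O(g)$ for every fixed $p\in C_c^\infty$. Taking nested cutoffs $p$ around 1 shows that, up to $O(g)$, the vectors $\varphi$ and $\psi_\perp$ have disjoint spectral supports for $H'$. Their interference term is then $O(g)$, and

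$$
R=Z\mathcal L+R_{\rm wing}+O(g),\qquad R_{\rm wing}\ge0,\qquad\int R_{\rm wing}=1-Z .\tag{29}
$$

In physical units the width of $\mathcal L$ is $\frac{2\pi}3Z\rho(\varepsilon_1)$. By Eqs. (20) and (23) this equals $\Gamma[1+O(\delta)]$. Such a change of width moves a Lorentzian by $O(\delta)$ in $L^1$, which proves Theorem 2. ∎

The width satisfies

$$
\frac\Gamma B\asymp\frac{\tilde u^2\,\tilde n^{5/2}}{(\tilde n+\tilde u^2)^5}.\tag{30}
$$

It grows as $u^2$ at weak coupling and falls as $u^{-8}$ at strong coupling. A heavy cloud rotates so slowly that it radiates very little sound.

### C. Phonon wing

Theorem 2 bounds the intensity above $2\omega_*$ by $O(\delta)$. It also gives $\int_0^{2\omega_*}\omega R=2B^*[1+O(\delta)]$ for small $\delta$. The first sum rule in Eq. (5) then fixes the oscillator strength of the wing:

$$
\frac1{2B}\int_{\omega>2\omega_*}\omega R=1-\frac{B^*}B[1+O(\delta)].\tag{31}
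$$

A substantial reduction of the rotational constant therefore requires a phonon wing.

To bound its intensity from below, put $E_d=\int\rho/\omega$. Completing the square gives $E_0\ge B\langle\mathbf J^2\rangle-E_d$.

Now take the rotor trial function $e^{\alpha d_z/2}$, multiplied by the optimal coherent state. It has $\langle d_z\rangle=\coth\alpha-1/\alpha$, kinetic energy $B\alpha\langle d_z\rangle/2$, and phonon plus interaction energy $-E_d\langle d_z\rangle^2$. Hence $E_0\le-E_d+B\alpha/2+2E_d/\alpha$. Optimizing $\alpha$ gives $\langle\mathbf J^2\rangle\le2\sqrt{E_d/B}$ in the ground state.

The one-sided Chebyshev inequality, applied to Eq. (5), now yields at every coupling

$$
\int_{\omega>B}R\ \ge\ \frac1{1+4\langle\mathbf J^2\rangle}\ \ge\ \frac1{1+8\sqrt{E_d/B}} .\tag{32}
$$

Suppose $\tilde u^2/\tilde n$ exceeds a sufficiently large constant. By Eq. (19), the right side of Eq. (32) is then of order $1/\tilde u\asymp\delta$. The Lorentzian is centered below $B/2$ and has weight only $O(\delta^2)$ above $B$. The wing thus has weight of exact order $1/\tilde u$, and the order of the error in Eq. (18) cannot be improved in this regime.

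## IV. Conclusion and discussion

Reference [4] needed two different variational states to obtain a reduced rotational constant and a broadened line with suppressed wings. We have derived both effects from the Hamiltonian itself. Theorem 1 constrains the entire band of a gapped bath at arbitrary coupling. Theorem 2 gives the shape and width of the line in the gapless bath, with an error that is uniform in coupling and density. The wing is suppressed but not absent, and it accounts for the oscillator strength that the shifted line has lost.

For $n\ge n_0$, Theorem 2 confines any given degree of splitting or relative broadening to a compact set of densities and nonzero couplings. It does not describe the spectrum inside this instability region. We have not evaluated $C$, so the theorem gives no numerical error bar at a particular parameter value. The line center is located to relative accuracy $O(\delta)$, which is coarser than the width.

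The proofs concern the linear phonon coupling and dipolar anisotropy of Ref. [4]. The bound $B_L^*\le B$ holds for any anisotropy, using the trial states $Y_{LM}(\mathbf d)\Psi_0$. Extending the line shape to quadrupolar coupling would need a replacement for the correlation inequalities of Appendix A.

## Appendix A: Correlation inequalities

The duplicate-variable method below is due to Ginibre [16]. Its three-component form is due to Dunlop and to Kunz, Pfister and Vuillermot [17]. Bricmont [18] derived Gaussian bounds from such inequalities and used them to exclude bound states. We give the version needed for Eq. (7).

***Lattice model.*** Discretize imaginary time with step $t_0$. Use the normalized kernel $\propto\exp(\mathbf d\cdot\mathbf d'/2Bt_0)$ for the rotor and the Mehler kernel for the oscillators. This gives a finite system with weight $\exp\sum J_{ij}\mathbf S_i\cdot\mathbf S_j$ and $J_{ij}\ge0$. Each spin is a uniform unit vector or an isotropic Gaussian vector.

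By the Trotter–Chernoff formula, its moments converge to those of the ground-state process as $t_0\to0$ and the time interval grows. Uniform integrability holds because, given the rotor path, the oscillators are Gaussian with bounded means and variances.

Write $\mathbf S=(x,y,z)=(r\cos\phi,r\sin\phi,\varsigma s)$, with $r,s\ge0$ and $\varsigma=\pm1$, and let $w=x+iy$. Subscripts $A,A',C$ denote products over multisets of sites. Let $\mathcal P$ be the cone generated by the functions $r_A\cos\sum_im_i\phi_i$ with integer $m_i$, and $\mathcal Q$ the cone generated by the $z_C$. Both are closed under multiplication.

***Duplicate variables.*** Take two independent copies, the second one primed. We claim that any product of factors $F\pm F'$ with $F\in\mathcal P$ and $G'\pm G$ with $G\in\mathcal Q$ has nonnegative mean.

The Boltzmann weight expands into such products with positive coefficients, so it suffices to consider $J=0$. The identity

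$$
ab\pm a'b'=\tfrac12[(a+a')(b\pm b')+(a-a')(b\mp b')]
$$

separates the angular, sign and radial variables.

- The sum-to-product formulas turn each angular integral into a square.
- Each sign average vanishes by symmetry or contains only even powers.
- Each radial integral has the form $\int(r+r')^{j_1}(s+s')^{j_2}(r-r')^{j_3}(s'-s)^{j_4}$. For a unit spin it vanishes if $j_3+j_4$ is odd. Otherwise the integrand is nonnegative, because $r-r'$ and $s'-s$ have the same sign. For a Gaussian spin it factorizes into two nonnegative integrals.

This proves the claim.

Let $U=\frac12(F-F')(G+G')$ and $V=\frac12(F+F')(G'-G)$, and define $\tilde U,\tilde V$ likewise from $\tilde F\in\mathcal P$ and $\tilde G\in\mathcal Q$. Then $U-V=FG-F'G'$ and $U+V=FG'-F'G$. The inequality $\langle U\tilde V+V\tilde U\rangle\ge0$ becomes

$$
\langle FG\tilde F\tilde G\rangle-\langle FG\rangle\langle\tilde F\tilde G\rangle\le\langle F\tilde F\rangle\langle G\tilde G\rangle-\langle F\tilde G\rangle\langle\tilde FG\rangle .\tag{A1}
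$$

Setting $G=\tilde F=1$ gives

$$
\langle F\tilde G\rangle\le\langle F\rangle\langle\tilde G\rangle .\tag{A2}
$$

***Nonscalar states.*** Invariance under infinitesimal rotations, followed by Eq. (A2), gives

$$
\begin{aligned}
\langle z_iz_C\rangle&=\sum_{j\in C}\langle x_ix_jz_{C\setminus j}\rangle\le\sum_{j\in C}\langle z_iz_j\rangle\langle z_{C\setminus j}\rangle,\\
\langle w_iw_A\bar w_{A'}\rangle&=2\sum_{j\in A'}\langle z_iz_jw_A\bar w_{A'\setminus j}\rangle\le2\sum_{j\in A'}\langle z_iz_j\rangle\langle w_A\bar w_{A'\setminus j}\rangle .
\end{aligned}
$$

All these averages are real, and $\operatorname{Re}w_A\bar w_{A'}\in\mathcal P$. By Eq. (A2) and iteration, $\langle w_A\bar w_{A'}z_C\rangle$ is at most its sum over Wick pairings.

Let $\varepsilon$ be the lowest polar-vector excitation energy. Two-point functions are then $O(e^{-\varepsilon t})$. Consider an equal-time monomial $f=w_A\bar w_{A'}z_C$, with $M=|A|-|A'|$ and $p=|C|\bmod2$. Every pairing in $\langle\bar f(0)f(t)\rangle$ has at least $|M|+p$ pairs joining the two times. The spectral measure of $f\Psi_0$ therefore lies at or above $(|M|+p)\varepsilon$.

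Polynomials are dense, because $\Psi_0^2$ has Gaussian tails. The bound thus holds for all states with $L_z=M$ and $z$-reflection parity $(-1)^p$. Their total parity is $(-1)^{M+p}$. Taking $M=L$ shows that:

- $\varepsilon=\varepsilon_1$ and $\varepsilon_L\ge L\varepsilon_1$;
- odd states have energy at least $\varepsilon_1$;
- even states with $L\ge1$ have energy at least $2\varepsilon_1$.

***Scalar states.*** Call an even equal-time polynomial $f$ *good* if the spectral measure of $(f-\langle f\rangle)\Psi_0$ lies in $[2\varepsilon,\infty)$. Equivalently, its connected autocorrelation is $O(e^{-2\varepsilon t})$. Good polynomials form a rotation-invariant vector space. We have just shown that it contains every even polynomial with zero rotational average.

For even $|A|$, the monomials $x_A$ and $z_A$ have the same rotational average $f_0$. By Eq. (A2),

$$
0\ge\operatorname{Cov}(x_A(0),z_A(t))=\operatorname{Cov}(f_0(0),f_0(t))+O(e^{-2\varepsilon t}).
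$$

The last covariance is nonnegative, so $f_0$, $x_A$ and $z_A$ are good.

Next let $F\in\mathcal P$ and $G\in\mathcal Q$ be good, and take $\tilde F,\tilde G$ to be their translates to time $t$. The right side of Eq. (A1) is $O(e^{-2\varepsilon t})$, so $FG$ is good.

Hence $x_Az_C$ is good when $|A|$ and $|C|$ are even. When both are odd, its rotational average vanishes, so it is good as well. By rotation, all even polynomials in $x,y$ are good.

Applying the product rule once more shows that $\operatorname{Re}(w_A\bar w_{A'})z_C$ is good for $|A|=|A'|$ and even $|C|$. The span of these functions contains every $O(3)$-invariant polynomial. This completes the proof of Theorem 1(b).

## Appendix B: Ground state with slow phonons

We use the notation of Sec. III B. Completing the square gives $-\|v/\sqrt\omega\|^2\le E_0\le0$, so $E_0=O(g^2)$. The pull-through identity

$$
b_a(\omega)\Psi_0=-v(\omega)(H'+\omega)^{-1}d_a\Psi_0\tag{B1}
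$$

gives $\|N^{1/2}\Psi_0\|\le\|v/\omega\|=O(g)$.

Let $\psi$ be the zero-phonon component of $\Psi_0$. The eigenvalue equation implies $(A-E_0)\psi=O(g^2)$. Since $A$ has gap 1, a choice of phase gives $\psi=\varphi_0+O(g^2)$. In particular, $\Psi_0=\varphi_0+O(g)$.

The state $d_a\varphi_0$ is odd, so $(A+\omega)^{-1}d_a\varphi_0$ has norm at most 1. Therefore

$$
(H'+\omega)(A+\omega)^{-1}d_a\varphi_0=d_a\Psi_0+O(g).
$$

Now compare Eq. (B1) with $b_a(\omega)\Psi_1=-v(\omega)(A+\omega)^{-1}d_a\varphi_0$. The remainder $\Theta=\Psi_0-\varphi_0-\Psi_1$ satisfies $b_a(\omega)\Theta=O(g\,v(\omega)/\omega)$. Together with the estimate on $\psi$, this proves $\|(N+1)^{1/2}\Theta\|=O(g^2)$.
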